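\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\ipc}{{\sf IPC}}
\newcommand{\iqc}{{\sf IQC}}
\newcommand{\cd}{{\sf CD}}
\newcommand{\mipc}{{\sf MIPC}}
\newcommand{\sfour}{{\sf S4}}
\newcommand{\qsfour}{{\sf QS4}}
\newcommand{\grz}{{\sf Grz}}
\newcommand{\qgrz}{{\sf QGrz}}
\newcommand{\mgrz}{{\sf MGrz}}
\newcommand{\qlim}{{\sf Lim}}
\newcommand{\M}{{\sf M}}
\newcommand{\QL}{{\sf Q}\Lambda}
\newcommand{\ha}{{\sf HA}}
\newcommand{\ea}{{\sf EA}}
\newcommand{\pa}{{\sf PA}}
\newcommand{\up}{{\uparrow}}
\newcommand{\fut}{\mathrm{Fut}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

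\title[Modal companions of intuitionistic predicate logic]{Modal companions of intuitionistic logic: Predicate case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By theorems of Grzegorczyk and Esakia, the logic $\sf Grz$ is a modal companion of the intuitionistic propositional calculus, and is the greatest one. We show that both theorems fail for the intuitionistic predicate calculus $\sf IQC$. The predicate Grzegorczyk logic is not a modal companion of $\sf IQC$, which settles an open problem and refutes a claim made in 1989. In fact, the propositional fragment of every modal companion of $\sf IQC$ is exactly $\sf S4$. Moreover, $\sf IQC$ has no greatest modal companion. It has continuum many maximal ones, and the problem of whether a formula axiomatizes a modal companion is $\Pi^0_2$-complete. The constructions admit a temporal reading in which individuals stand for moments of time. As an application, no propositional modal axiom beyond $\sf S4$ can be added to epistemic arithmetic without losing conservativity over Heyting arithmetic.
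\end{abstract}

\maketitle

\section{Introduction}

It is well known that $\sfour$ is only one of many modal logics into which the G\"odel translation embeds the intuitionistic propositional calculus $\ipc$. Such logics are called modal companions of $\ipc$. Grzegorczyk \cite{Grz67} showed that the logic now called $\grz$ is one of them, and Esakia \cite{Esa79} that it is the greatest. Thus, the modal companions of $\ipc$ form the interval $[\sfour,\grz]$ (see \cite[Sec.~9.6]{CZ97}).

The lower end of this interval has a predicate counterpart: by a theorem of Rasiowa and Sikorski \cite{RS63}, the predicate extension $\qsfour$ of $\sfour$ is a modal companion of the intuitionistic predicate calculus $\iqc$. The upper end has remained unclear. Pankratyev claimed in 1989 that the predicate Grzegorczyk logic $\qgrz$ is a modal companion of $\iqc$, and Naumov in 1991 that it is not the greatest one. Both arguments depend on a translation of Flagg and Friedman which Inou\'e later showed not to be faithful. For this history and the references see \cite[Rem.~2.11.13]{GSS09} and \cite[Sec.~1]{BC24}; the latter lists as open whether $\qgrz$ is a modal companion of $\iqc$ at all. The closest earlier results concern the one-variable fragment $\mipc$ of $\iqc$. Esakia \cite{Esa88} proved that the monadic Grzegorczyk logic $\mgrz$ is a modal companion of $\mipc$. Bezhanishvili and Carai proved that the Blok--Esakia theorem fails for extensions of $\mipc$ \cite{BC24}, and that $\mipc$ has no greatest modal companion \cite{BC25}.

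In this paper we treat the full predicate case. We first show that $\qgrz$ is not a modal companion of $\iqc$. More generally, no modal companion of $\iqc$ contains a propositional formula outside $\sfour$ (Theorem~\ref{thm:rigid}). This leaves the possibility that some other logic is the greatest modal companion. We exclude it by constructing sentences $A$ and $A'$ such that, in the following diagram of inclusions, every logic except the rightmost is a modal companion of $\iqc$ (Theorem~\ref{thm:greatest}).
\[
\begin{tikzcd}
& \qsfour+A \arrow[rd] & \\
\qsfour \arrow[ru] \arrow[rd] & & \qsfour+A+A' \\
& \qsfour+A' \arrow[ru] &
\end{tikzcd}
\]
We then prove that $\iqc$ has continuum many maximal modal companions (Theorem~\ref{thm:continuum}), and that recognizing an axiom of a modal companion is a $\Pi^0_2$-complete problem (Theorem~\ref{thm:pi2}).

Our constructions are reminiscent of the idea of Bezhanishvili and Carai \cite{BC20a,BC20b} that intuitionistic quantifiers are tense operators, with $\forall$ looking to the future and $\exists$ to the past. They use it to translate intuitionistic logic into tense logic. We let individuals stand for moments, and write intuitionistic sentences that prescribe what happens as time passes. In Section~\ref{sec:grz} such a sentence makes finitely many states recur, which $\grz$ forbids. In Section~\ref{sec:limits} it describes a sequence of coin tosses, and this allows a modal formula to define the standard natural numbers. In Section~\ref{sec:esakia} a diagonal argument turns this definition into incompatible modal companions. The last section compares our results with the monadic case.

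\section{Modal companions of $\iqc$}\label{sec:prelim}

In this section we fix notation and collect the standard facts that we need. Our reference for predicate logics is \cite{GSS09}, and for propositional logics \cite{CZ97}.

\subsection{$\qsfour$}

Our languages have countably many predicate letters of each arity $n\ge0$, and have neither function symbols nor equality. We use $\varphi,\psi,\gamma$ for intuitionistic formulas and $A,B$ for modal formulas. A formula is \emph{propositional} if it has no quantifiers and all its letters are nullary.

\begin{definition}
By a \emph{modal logic} we mean a set of modal predicate formulas that contains the classical predicate calculus and $\sfour$, and is closed under modus ponens, generalization, necessitation, and substitution of formulas for predicate letters. The least modal logic is $\qsfour$. We write $\M+\Sigma$ for the least modal logic containing $\M$ and $\Sigma$. If $\Lambda$ is a normal propositional extension of $\sfour$, then $\QL=\qsfour+\Lambda$.
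\end{definition}

Recall that $\grz$ extends $\sfour$ by $\Box(\Box(p\to\Box p)\to p)\to p$, that $\sf S4.1$ extends $\sfour$ by the McKinsey axiom $\Box\Diamond p\to\Diamond\Box p$, and that ${\sf S4.1}\subseteq\grz$.

\begin{definition}
A \emph{frame} is a triple $(W,R,D)$ where $R$ is a quasi-order on a nonempty set $W$ and $D$ assigns a nonempty set $D_w$ to each $w\in W$ so that $wRv$ implies $D_w\subseteq D_v$. A \emph{model} on the frame interprets each $n$-ary letter at each $w$ by a subset of $D_w^n$.
\end{definition}

The relation $w\vDash A$, for $A$ with parameters from $D_w$, is defined as usual: connectives are classical, quantifiers range over $D_w$, and $\Box$ ranges over the $R$-successors of $w$. A formula is \emph{valid} in a frame if its universal closure holds at all worlds of all models on the frame.

\begin{theorem}[{see \cite[Chs.~3 and 6]{GSS09}}]\label{thm:kripke}
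The formulas valid in all members of a class of frames form a modal logic. For the class of all frames this logic is $\qsfour$.
\end{theorem}

\subsection{G\"odel translation}

The G\"odel translation $(-)^t$ commutes with $\bot$, $\wedge$, $\vee$, and $\exists$, and satisfies
\[
P(\bar x)^t=\Box P(\bar x),\qquad (\varphi\to\psi)^t=\Box(\varphi^t\to\psi^t),\qquad (\forall x\varphi)^t=\Box\forall x\varphi^t.
\]
In any model we write $w\Vdash\varphi$ for $w\vDash\varphi^t$, and say that $w$ \emph{forces} $\varphi$. This is the usual intuitionistic forcing for the valuation that interprets $P$ by $\Box P$. In particular, it is preserved along $R$, and every world forces all theorems of $\iqc$. If $D_w$ does not depend on $w$, then every world also forces all theorems of the \emph{logic of constant domains} $\cd$, which extends $\iqc$ by the scheme $\forall x(\varphi\vee\psi)\to\varphi\vee\forall x\psi$, where $x$ is not free in $\varphi$.

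\begin{definition}
The \emph{intuitionistic fragment} of a modal logic $\M$ is $\rho\M=\{\varphi\mid\varphi^t\in\M\}$, and $\M$ is a \emph{modal companion} of $\rho\M$.
\end{definition}

The set $\rho\M$ is a superintuitionistic predicate logic, and $\rho\qsfour=\iqc$ (see \cite[Sec.~2.11]{GSS09}). Therefore, $\M$ is a modal companion of $\iqc$ iff $\rho\M\subseteq\iqc$. It follows that each modal logic contained in a modal companion of $\iqc$ is again one. So is the union of a nonempty chain of modal companions of $\iqc$. By Zorn's lemma, each modal companion of $\iqc$ is thus contained in a maximal one.

The next lemma is our way of placing formulas in $\rho\M$. It does not require $\M$ to be Kripke complete.

\begin{lemma}\label{lem:derive}
Let $\M$ be a modal logic, $A\in\M$ a sentence, and $\gamma,\psi$ intuitionistic sentences. Suppose that in every model, $w\vDash\Box A$ and $w\Vdash\gamma$ imply $w\Vdash\psi$. Then $\gamma\to\psi\in\rho\M$.
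\end{lemma}

\begin{proof}
By Theorem~\ref{thm:kripke}, $\Box A\to(\gamma^t\to\psi^t)$ belongs to $\qsfour$. Since $\Box A\in\M$, modus ponens and necessitation give $\Box(\gamma^t\to\psi^t)\in\M$.
\end{proof}

\section{Failure of Grzegorczyk's theorem}\label{sec:grz}

In this section we determine the propositional fragments of the modal companions of $\iqc$. We begin with $\qgrz$, for which the argument is short.

\subsection{$\qgrz$}

Consider the sentence
\[
\mu\;=\;\forall x\forall y\,(P(x)\vee Q(y))\to\neg\neg(\forall xP(x)\vee\forall yQ(y)).
\]

\begin{theorem}\label{thm:qgrz}
${\sf QS4.1}\vdash\mu^t$ and $\iqc\nvdash\mu$. Consequently, $\qgrz$ is not a modal companion of $\iqc$.
\end{theorem}

\begin{proof}
Let $B=\forall x\Box P(x)$. We apply Lemma~\ref{lem:derive} to $A=\Box\Diamond B\to\Diamond\Box B$. Suppose that $w\vDash\Box A$ and that $w$ forces the antecedent of $\mu$ but not its consequent. Then $w$ has a successor $v$ such that no successor of $v$ forces $\forall xP(x)$ or $\forall yQ(y)$. Let $vRu$. Since $u\nVdash\forall yQ(y)$, there are a successor $u'$ of $u$ and $b\in D_{u'}$ with $u'\nVdash Q(b)$. The antecedent of $\mu$ yields $u'\Vdash P(a)$ for all $a\in D_{u'}$, so $u'\vDash B$. This shows that $v\vDash\Box\Diamond B$. As $v\vDash A$, some successor of $v$ satisfies $\Box B$, and hence forces $\forall xP(x)$, a contradiction. Thus, ${\sf QS4.1}\vdash\mu^t$.

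To refute $\mu$, take $(\omega,\le)$ with $D_n=\{0,\dots,n\}$. For $k\in D_n$, let $P(k)$ be false at $n$ iff $k=n$ and $n$ is even, and let $Q(k)$ be false at $n$ iff $k=n$ and $n$ is odd. Both predicates are preserved along $\le$. At each world one of them holds of all individuals, so $0$ forces the antecedent of $\mu$. No world forces $\forall xP(x)$ or $\forall yQ(y)$. Thus, $0\nVdash\mu$.
\end{proof}

\begin{remark}
The individuals of this countermodel are the moments that have occurred so far. Thus, $\exists$ literally ranges over the past, while $\forall$ also reaches every future moment. The sentence $\neg\forall xP(x)$ says that an even moment always lies ahead, $\neg\forall yQ(y)$ says the same of odd moments, and the antecedent of $\mu$ says that the present moment is not of both kinds. In this way an intuitionistic sentence describes a two-element cluster.
\end{remark}

\subsection{Describing finite quasi-orders}

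We now describe an arbitrary finite quasi-order $\mathfrak F=(X,\le)$ in the same manner. The sentence we use is a predicate version of the frame formulas of Jankov \cite{Jan63} and Fine \cite{Fin74}. The recurring states play the role that switches play in the modal logic of forcing \cite{HL08}.

For $i\in X$ let $\up i=\{j\in X\mid i\le j\}$. Take unary letters $O$ and $C_i$ for $i\in X$. We read $C_i(x)$ as ``the moment $x$ has arrived and has color $i$,'' and $O(x)$ as ``the moment $x$ is over.'' Define an intuitionistic sentence $\varepsilon_i$ and a modal sentence $\tau_i$ by
\[
\varepsilon_i=\forall x\,(C_i(x)\to O(x)),\qquad \tau_i=\exists x\,(\Box C_i(x)\wedge\neg\Box O(x)).
\]
Unwinding the definition of forcing, in every model we have
\begin{equation}\label{eq:never}
w\Vdash\varepsilon_i\quad\mbox{iff}\quad w\vDash\Box\neg\tau_i.
\end{equation}
So $\tau_i$ says that the present has color $i$, and $\varepsilon_i$ that this is false always in the future.

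\begin{definition}
Let $\gamma_{\mathfrak F}$ be the conjunction of the following sentences, where the empty conjunction is $\top$ and the empty disjunction is $\bot$:
\begin{enumerate}
\item[(F1)] $\forall x\forall y\,(C_i(x)\wedge C_j(y)\to O(x)\vee O(y))$ for $i\ne j$;
\item[(F2)] $\varepsilon_j\to\varepsilon_i$ for $i\le j$;
\item[(F3)] $\forall x\,(C_i(x)\to O(x)\vee\varepsilon_j)$ for $i\nleq j$;
\item[(F4)] $\bigwedge_{j\notin U}\varepsilon_j\to\bigvee_{i\in U}\bigwedge_{j\notin\up i}\varepsilon_j$ for $U\subseteq X$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:paths}
$\cd\nvdash\gamma_{\mathfrak F}\to\varepsilon_r$ for each $r\in X$.
\end{lemma}

\begin{proof}
Let $W$ be the set of finite sequences $(i_0,\dots,i_n)$ with $r=i_0\le\dots\le i_n$, ordered by extension, and let $\ell(w)$ be the last entry of $w$. Take $W$ as the domain at every world. Let $C_i(s)$ hold at $w$ iff $s$ is an initial segment of $w$ and $\ell(s)=i$. Let $O(s)$ hold at $w$ iff $s$ is a proper initial segment of $w$. These predicates are preserved under extension.

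At $w$, the formula $C_i(s)$ holds and $O(s)$ fails exactly when $s=w$ and $\ell(w)=i$. This gives (F1), and by \eqref{eq:never} it shows that $w\Vdash\varepsilon_j$ iff $\ell(w)\nleq j$. From this (F2) and (F3) follow. If $w$ forces the antecedent of (F4), then $\ell(w)\in U$, and $w$ forces the disjunct with $i=\ell(w)$. Therefore, the root $(r)$ forces $\gamma_{\mathfrak F}$. It does not force $\varepsilon_r$.
\end{proof}

In an arbitrary model of $\gamma_{\mathfrak F}$ some worlds may have no color. We assign one to them according to the colors in their future. Choose $X_0\subseteq X$ containing exactly one point of each cluster of $\mathfrak F$. Set $\theta_i=\tau_i$ for $i\notin X_0$, and for $i\in X_0$ set
\[
\theta_i=\tau_i\vee\Big(\bigwedge_{j\in X}\neg\tau_j\wedge\bigwedge_{j\in\up i}\Diamond\tau_j\wedge\bigwedge_{j\notin\up i}\neg\Diamond\tau_j\Big).
\]

\begin{lemma}\label{lem:pmorphism}
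In any model, let $W'$ be the $R$-upset of worlds forcing $\gamma_{\mathfrak F}$.
\begin{enumerate}
\item For each $w\in W'$ there is a unique $f(w)\in X$ with $w\vDash\theta_{f(w)}$.
\item The map $f:(W',R)\to(X,\le)$ is a p-morphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). For $w\in W'$ let $\fut(w)=\{j\in X\mid w\vDash\Diamond\tau_j\}$. By \eqref{eq:never}, $j\in\fut(w)$ iff $w\nVdash\varepsilon_j$. So $\fut(w)$ is an upset by (F2). Applying (F4) to $U=\fut(w)$ gives $i\in\fut(w)$ with $\fut(w)\subseteq\up i$. Thus, $\fut(w)=\up i$ for some $i$, and hence for exactly one $i\in X_0$. If no $\tau_j$ holds at $w$, then this $i$ is the only index with $w\vDash\theta_i$. Otherwise, by (F1), exactly one $\tau_j$ holds at $w$, and this $j$ is the only index with $w\vDash\theta_j$.

(2). We claim that $\fut(w)=\up f(w)$. This was just seen when no $\tau_j$ holds at $w$. If $w\vDash\tau_j$, then $j\in\fut(w)$ since $R$ is reflexive, and $\fut(w)\subseteq\up j$ by (F3). This proves the claim. Now $wRv$ implies $\fut(v)\subseteq\fut(w)$, and so $f(w)\le f(v)$. Conversely, if $f(w)\le j$, then $j\in\fut(w)$. Therefore, some successor $v$ of $w$ satisfies $\tau_j$, and $f(v)=j$.
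\end{proof}

\subsection{Propositional fragments of modal companions}

\begin{theorem}\label{thm:rigid}
Let $\M$ be a modal logic with $\rho\M\subseteq\cd$. Then the propositional formulas in $\M$ are exactly the theorems of $\sfour$. In particular, this holds for every modal companion of $\iqc$ and of $\cd$.
\end{theorem}

\begin{proof}
Suppose that $A\in\M$ is propositional and $\sfour\nvdash A$. By the finite model property of $\sfour$, there are a finite quasi-order $\mathfrak F=(X,\le)$, a valuation $V$ on it, and $r\in X$ with $r\nvDash_V A$. Let $A^*$ result from $A$ by substituting $\bigvee_{i\in V(p)}\theta_i$ for each letter $p$. Then $A^*\in\M$. By Lemma~\ref{lem:pmorphism} and induction on $A$, in every model and for every world $v$ forcing $\gamma_{\mathfrak F}$ we have
\[
v\vDash A^*\quad\mbox{iff}\quad f(v)\vDash_V A.
\]
Let $w\vDash\Box A^*$ and $w\Vdash\gamma_{\mathfrak F}$. Then $f(v)\ne r$ for each successor $v$ of $w$. So $w\vDash\Box\neg\tau_r$, that is, $w\Vdash\varepsilon_r$. Lemma~\ref{lem:derive} yields $\gamma_{\mathfrak F}\to\varepsilon_r\in\rho\M\subseteq\cd$, which contradicts Lemma~\ref{lem:paths}.
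\end{proof}

\begin{corollary}\label{cor:QL}
\begin{enumerate}
\item[]
\item For a normal propositional extension $\Lambda$ of $\sfour$, the logic $\QL$ is a modal companion of $\iqc$ iff $\Lambda=\sfour$.
\item The Blok--Esakia map ${\sf L}\mapsto\qgrz+\{\varphi^t\mid\varphi\in{\sf L}\}$ is not one-to-one on superintuitionistic predicate logics.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) follows from Theorem~\ref{thm:rigid} and $\rho\qsfour=\iqc$. For (2), the distinct logics $\iqc$ and $\rho\qgrz$ are both sent to $\qgrz$.
\end{proof}

Shapiro's epistemic arithmetic $\ea$ \cite{Sha85} is Peano arithmetic formulated over $\qsfour$ with equality, with induction for all modal formulas. Goodman \cite{Goo84} proved that it is conservative over Heyting arithmetic $\ha$, in the sense that $\ha\vdash\varphi$ iff $\ea\vdash\varphi^t$. Let $\ea+\Lambda$ be obtained by adding all instances of the theorems of $\Lambda$ to the axioms of $\ea$.

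\begin{corollary}
If $\Lambda$ is a proper normal extension of $\sfour$, then $\ea+\Lambda$ is not conservative over $\ha$.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:QL}(1), there is a sentence $\varphi$ with $\QL\vdash\varphi^t$ and $\iqc\nvdash\varphi$. By Leivant's theorem \cite{Lei79} (see also \cite{vO91}), each sentence unprovable in $\iqc$ has an arithmetical instance unprovable in $\ha$. Let $\varphi'$ be such an instance of $\varphi$, obtained by substituting a formula $\psi_P$ for each letter $P$. All arithmetical instances of theorems of $\QL$ are provable in $\ea+\Lambda$. In particular, so is the result of substituting $\psi_P^t$ for $P$ in $\varphi^t$. This formula is equivalent to $(\varphi')^t$ because $\ea\vdash\Box\psi_P^t\leftrightarrow\psi_P^t$.
\end{proof}

\section{Interpreting arithmetic in a modal companion}\label{sec:limits}

By Theorem~\ref{thm:rigid}, new modal companions of $\iqc$ can only come from axioms involving quantifiers. In this section we obtain such an axiom from each true sentence of arithmetic.

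\subsection{$\qlim$}

\begin{definition}
A frame $(W,R,D)$ \emph{has limits} if each $D_w$ is countable and for each sequence $w_0Rw_1Rw_2R\cdots$ there is $v\in W$ such that $w_nRv$ for all $n$ and $D_v=\bigcup_nD_{w_n}$. Let $\qlim$ be the modal logic of the class of frames that have limits.
\end{definition}

The definition concerns only worlds and domains. It places no restriction on how letters are interpreted at $v$, so $\qlim$ is a modal logic by Theorem~\ref{thm:kripke}.

\begin{proposition}\label{prop:lim}
$\qlim$ is a modal companion of $\iqc$.
\end{proposition}

\begin{proof}
We use the Henkin construction for $\iqc$ (see \cite[Ch.~2, Sec.~6]{TvD88}). Fix an uncountable set $K$ of constants. Let $W$ consist of the pairs $w=(D_w,T_w)$ where $D_w\subseteq K$ is countably infinite and $T_w$ is a saturated theory in the language with constants from $D_w$. This means that $T_w$ is consistent and deductively closed, contains a disjunct of each of its disjunctions, and contains $\psi(c)$ for some $c\in D_w$ whenever it contains $\exists x\psi(x)$. Let $R$ be inclusion in both coordinates, and let an atomic sentence hold at $w$ iff it belongs to $T_w$.

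The saturation lemma says that if $T\nvdash\psi$ in a countable language, then after adding countably many new constants $T$ extends to a saturated theory not containing $\psi$. Since $K$ is uncountable, new constants are available above each world. So the usual induction gives $w\Vdash\psi$ iff $\psi\in T_w$, and each non-theorem of $\iqc$ is refuted at some world.

If $w_0Rw_1R\cdots$, then $(\bigcup_nD_{w_n},\bigcup_nT_{w_n})$ belongs to $W$, because each instance of the conditions defining saturation involves only finitely many sentences. Thus, the frame has limits, and $\iqc\nvdash\varphi$ implies $\varphi^t\notin\qlim$.
\end{proof}

\subsection{Describing a sequence of coin tosses}

Fix a unary letter $Z$, binary letters $\approx$, $<$, $S$, $E$, and ternary letters $\mathit{Add}$, $\mathit{Mul}$. We call these the \emph{arithmetical letters}. Let $\alpha$ be a prenex sentence in these letters which, read classically, says the following:
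\begin{enumerate}
\item[(A1)] $\approx$ is an equivalence relation compatible with all arithmetical letters;
\item[(A2)] modulo $\approx$, the letters $Z,S,\mathit{Add},\mathit{Mul}$ are the graphs of a constant $0$ and of functions $s,+,\cdot$ satisfying the axioms of Robinson arithmetic;
\item[(A3)] for all $x$ and $y$ we have $\neg(x<0)$, \ $x<s(y)\leftrightarrow(x<y\vee x\approx y)$, \ and \ $x<y\vee x\approx y\vee y<x$;
\item[(A4)] $\exists z\forall x\,\neg E(x,z)$ and $\forall z\forall y\exists z'\forall x\,(E(x,z')\leftrightarrow(E(x,z)\vee x\approx y))$.
\end{enumerate}
This sentence holds in the standard structure $\mathfrak N$ on $\omega$, where $E(x,z)$ means that the $x$th binary digit of $z$ is $1$.

In a classical model of $\alpha$, we say that $a$ \emph{represents} $n$ if there are $a_0,\dots,a_n$ with $Z(a_0)$, $S(a_k,a_{k+1})$ for $k<n$, and $a_n=a$. An element is \emph{standard} if it represents some $n$. By (A2), the standard elements form, modulo $\approx$, a copy of $(\omega,0,s,+,\cdot)$. By (A3), if $a$ represents $n$, then the elements $x<a$ are those representing some $k<n$; and if $a$ is nonstandard, then $x<a$ for every standard $x$. By (A4), each finite union of $\approx$-classes has the form $\{x\mid E(x,z)\}$.

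Take a further unary letter $P$ and a nullary letter $q$, and set $\delta(x)=P(x)\vee\neg P(x)$. We think of numbers as moments at which a coin is tossed. Then $P(x)$ says that the toss at $x$ came up heads, and $\delta(x)$ that the moment $x$ is in the past.

\begin{definition}
Let $\gamma$ be the conjunction of the following intuitionistic sentences:
\begin{enumerate}
\item[(C1)] $\alpha$, and $\forall\bar x\,(L(\bar x)\vee\neg L(\bar x))$ for each arithmetical letter $L$;
\item[(C2)] $\forall x\forall y\,(x\approx y\wedge P(x)\to P(y))$;
\item[(C3)] $\forall x\forall y\,\big(S(x,y)\wedge(P(x)\to\delta(y))\to\delta(x)\big)$;
\item[(C4)] $\forall x\forall y\,\big(S(x,y)\wedge(\neg P(x)\to\delta(y))\to\delta(x)\big)$;
\item[(C5)] $\forall x\,(Z(x)\wedge\delta(x)\to q)$.
\end{enumerate}
\end{definition}

Axioms (C3) and (C4) say that a toss which has not yet happened can come out either way before the next one happens.

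\begin{lemma}\label{lem:tree}
If $\beta$ is a sentence in the arithmetical letters that is false in $\mathfrak N$, then $\iqc\nvdash\gamma\to q\vee\beta$. In particular, $\iqc\nvdash\gamma\to q$.
\end{lemma}

\begin{proof}
Take the finite binary sequences, ordered by extension, with domain $\omega$ at every world. Interpret the arithmetical letters everywhere as in $\mathfrak N$. A sentence in these letters is then forced iff it is true in $\mathfrak N$. Let $P(n)$ hold at $w$ iff $n<|w|$ and $w(n)=1$, and let $q$ hold at $w$ iff $|w|>0$. We have $w\Vdash\neg P(n)$ iff $n<|w|$ and $w(n)=0$. So $w\Vdash\delta(n)$ iff $n<|w|$.

Axioms (C1), (C2), and (C5) are clearly forced. If $w\nVdash\delta(n)$, then $w$ has extensions of length $n+1$ ending in $1$ and in $0$. They force $P(n)$ and $\neg P(n)$ respectively, and neither forces $\delta(n+1)$. This gives (C3) and (C4). Thus, the root forces $\gamma$, and it forces neither $q$ nor $\beta$.
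\end{proof}

For a world $w$ of an arbitrary model, let $\mathfrak A_w$ be the classical structure on $D_w$ that interprets each arithmetical letter $L$ by $\{\bar a\mid w\Vdash L(\bar a)\}$.

\begin{lemma}\label{lem:classical}
Suppose that $w\Vdash\gamma$.
\begin{enumerate}
\item If $wRv$, then $\mathfrak A_w$ is a substructure of $\mathfrak A_v$.
\item $\mathfrak A_w$ is a model of $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). For $\bar a$ in $D_w$, by (C1) the world $w$ forces $L(\bar a)$ or $\neg L(\bar a)$, and $v$ forces the same one.

(2). By (1) and induction, a quantifier-free formula in the arithmetical letters is forced at a successor $v$ of $w$ iff it is true in $\mathfrak A_v$. If $w\Vdash\forall x\psi(x)$, then $w\Vdash\psi(a)$ for all $a\in D_w$; and if $w\Vdash\exists x\psi(x)$, then $w\Vdash\psi(a)$ for some $a\in D_w$. By induction on the prefix, each prenex formula in these letters that is forced at $w$ is true in $\mathfrak A_w$. This applies to $\alpha$.
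\end{proof}

\subsection{Defining the standard numbers}

The next formula says that, always in the future, the set of heads before $y$ has a code:
\[
N(y)\;=\;\Box\,\exists z\,\forall x\,\big(\Box(x<y)\to(\Box P(x)\leftrightarrow\Box E(x,z))\big).
\]

\begin{lemma}\label{lem:standard}
Suppose that $w\Vdash\gamma$ and $a\in D_w$.
\begin{enumerate}
\item If $a$ is standard in $\mathfrak A_w$, then $w\vDash N(a)$.
\item If the frame has limits, $w\nVdash q$, and $a$ is nonstandard in $\mathfrak A_w$, then $w\nvDash N(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Let $wRv$. By Lemma~\ref{lem:classical}, $\mathfrak A_v$ is a model of $\alpha$ in which $a$ is still standard. So only finitely many $\approx$-classes lie below $a$ in $\mathfrak A_v$. By (C2), the set $\{x\in D_v\mid v\Vdash x<a\wedge P(x)\}$ is a union of some of these classes. It therefore equals $\{x\in D_v\mid v\Vdash E(x,z)\}$ for some $z\in D_v$, and this $z$ is the required witness at $v$.

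(2). Choose $e_0,e_1,\ldots\in D_w$ such that $Z(e_0)$ and all $S(e_n,e_{n+1})$ hold in $\mathfrak A_w$. Since $a$ is nonstandard, $w\Vdash e_n<a$ for all $n$. We choose the outcomes of the tosses so as to diagonalize against all codes, including those that appear along the way.

Fix a surjection $n\mapsto(k_n,l_n)$ from $\omega$ onto $\omega\times\omega$ with $k_n\le n$. We construct worlds $w_0Rw_1R\cdots$ such that $w_n\nVdash\delta(e_n)$. By (C5), we may take $w_0=w$. Given $w_n$, fix an enumeration $d_{n,0},d_{n,1},\ldots$ of the countable set $D_{w_n}$, and put $z_n=d_{k_n,l_n}$. Then $z_n\in D_{w_n}$. By (C3) and (C4), $w_n$ forces neither $P(e_n)\to\delta(e_{n+1})$ nor $\neg P(e_n)\to\delta(e_{n+1})$. Hence it has a successor $w_{n+1}$ such that $w_{n+1}\nVdash\delta(e_{n+1})$ and
\[
\begin{array}{ll}
w_{n+1}\Vdash\neg P(e_n) & \mbox{if } w_n\Vdash E(e_n,z_n),\\
w_{n+1}\Vdash P(e_n) & \mbox{if } w_n\nVdash E(e_n,z_n).
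\end{array}
\]

Let $v$ be a common successor of the $w_n$ with $D_v=\bigcup_nD_{w_n}$. Each $z\in D_v$ is $z_n$ for some $n$. By Lemma~\ref{lem:classical}(1), $v\Vdash E(e_n,z_n)$ iff $w_n\Vdash E(e_n,z_n)$, which by construction happens iff $v\nVdash P(e_n)$. Also $v\Vdash e_n<a$. Thus, no $z\in D_v$ is a witness at $v$, and so $w\nvDash N(a)$.
\end{proof}

By a \emph{sentence of arithmetic} we mean a classical first-order sentence in the language $0,s,+,\cdot,=$. Each equation in this language is expressed, in all models of $\alpha$, by an existentially quantified conjunction of atomic formulas in $Z,S,\mathit{Add},\mathit{Mul},\approx$. Replacing equations in this way gives the \emph{relational form} of a sentence.

\begin{definition}
For a sentence of arithmetic $\sigma$, let $\sigma^N$ be obtained from its relational form by prefixing $\Box$ to each atomic formula and then relativizing all quantifiers to $N$. Set
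\[
A_\sigma\;=\;(\gamma^t\wedge\neg\Box q)\to\sigma^N.
\]
\end{definition}

The map $\sigma\mapsto\sigma^N$ is computable and commutes with the boolean connectives.

\begin{proposition}\label{prop:key}
Let $\sigma$ be a sentence of arithmetic.
\begin{enumerate}
\item If $\sigma$ is true, then $\qsfour+A_\sigma$ is a modal companion of $\iqc$.
\item No modal companion of $\iqc$ contains both $A_\sigma$ and $A_{\neg\sigma}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1). Let $w\vDash\gamma^t\wedge\neg\Box q$ in a model on a frame that has limits. By Lemma~\ref{lem:standard}, $N$ defines at $w$ the set of standard elements of $\mathfrak A_w$. Modulo $\approx$, these form a copy of $(\omega,0,s,+,\cdot)$, so $w\vDash\sigma^N$. Therefore, $\qsfour+A_\sigma\subseteq\qlim$, and Proposition~\ref{prop:lim} applies.

(2). A modal logic containing both sentences contains $\gamma^t\to\Box q$, and hence $(\gamma\to q)^t$. But $\iqc\nvdash\gamma\to q$ by Lemma~\ref{lem:tree}.
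\end{proof}

\begin{remark}
It follows that $A_\sigma\in\qlim$ iff $\sigma$ is true. Interpreting true arithmetic is a familiar way to show that a semantically defined predicate logic is not arithmetical; see, e.g., Artemov \cite{Art85} for provability logic. What we need in addition is that the hypothesis of $A_\sigma$ expresses the failure of an \emph{intuitionistic} implication. This is why Proposition~\ref{prop:key}(2) constrains all modal companions.
\end{remark}

\section{Failure of Esakia's theorem}\label{sec:esakia}

We now combine Proposition~\ref{prop:key} with standard tools from the metamathematics of Peano arithmetic $\pa$, for which we refer to \cite{HP93}. Let
\[
\mathcal C=\{A\mid\qsfour+A\mbox{ is a modal companion of }\iqc\}.
\]
We have $A\in\mathcal C$ iff for each $\varphi$ and each derivation of $\varphi^t$ in $\qsfour+A$ there is a derivation of $\varphi$ in $\iqc$. Thus, $\mathcal C$ is a $\Pi^0_2$ set.

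\subsection{Incompatible modal companions}

\begin{theorem}\label{thm:greatest}
There are sentences $A$ and $A'$ such that $\qsfour+A$ and $\qsfour+A'$ are modal companions of $\iqc$, but no modal companion of $\iqc$ contains both. Consequently, $\iqc$ has no greatest modal companion.
\end{theorem}

\begin{proof}
The set $\{\sigma\mid A_\sigma\in\mathcal C\}$ is definable in arithmetic. By the diagonal lemma, there is a sentence $\sigma$ such that
\[
\sigma\mbox{ is true}\quad\mbox{iff}\quad A_\sigma\notin\mathcal C.
\]
If $\sigma$ were true, then Proposition~\ref{prop:key}(1) would give $A_\sigma\in\mathcal C$, a contradiction. So $\sigma$ is false, and therefore $A_\sigma\in\mathcal C$. Since $\neg\sigma$ is true, Proposition~\ref{prop:key}(1) also gives $A_{\neg\sigma}\in\mathcal C$. By Proposition~\ref{prop:key}(2), we can take $A=A_\sigma$ and $A'=A_{\neg\sigma}$.
\end{proof}

\subsection{Maximal modal companions}

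Let $\mathrm{Pr}(x)$ be a $\Sigma_1$ formula defining the set of codes of theorems of $\iqc$. Let $T_0$ consist of the axioms of $\pa$ together with the sentences
\[
\sigma\to\mathrm{Pr}(\code{\varphi})\qquad\mbox{for all $\sigma$ and $\varphi$ with }\qsfour+A_\sigma\vdash\varphi^t.
\]
The set $T_0$ is recursively enumerable, and all its members are true by Proposition~\ref{prop:key}(1). Let $T$ be $T_0$ together with all true $\Pi_1$ sentences. Then $T$ is consistent. Since $\pa$ proves all true $\Sigma_1$ sentences, $T$ decides each $\Sigma_1$ or $\Pi_1$ sentence correctly.

\begin{lemma}\label{lem:completion}
If $U$ is a complete consistent theory extending $T$, then $\M_U=\qsfour+\{A_\sigma\mid\sigma\in U\}$ is a modal companion of $\iqc$.
\end{lemma}

\begin{proof}
Let $\varphi^t\in\M_U$. A derivation uses only finitely many of the axioms $A_\sigma$, and $A_{\sigma\wedge\sigma'}$ is equivalent to $A_\sigma\wedge A_{\sigma'}$. So $\qsfour+A_\sigma\vdash\varphi^t$ for a single $\sigma\in U$. Since $T_0\subseteq U$, we obtain $\mathrm{Pr}(\code{\varphi})\in U$. This $\Sigma_1$ sentence is decided correctly by $T$ and $U$ is consistent, so it is true. Thus, $\iqc\vdash\varphi$.
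\end{proof}

The next lemma is a known variant of Rosser's theorem. We include the argument because $T$ is not recursively enumerable.

\begin{lemma}\label{lem:rosser}
$T$ has $2^{\aleph_0}$ complete consistent extensions.
\end{lemma}

\begin{proof}
We show that each consistent extension $T'$ of $T$ by finitely many sentences is incomplete. Code proofs in $T'$ so that each use of a member of $T_0$ is accompanied by a computation enumerating it. Since the set of true $\Pi_1$ sentences is $\Pi^0_1$, there are $\Pi_1$ formulas $\mathrm{Prf}(y,x)$ and $\mathrm{Ref}(y,x)$ defining the relations ``$y$ is a proof of $x$ in $T'$'' and ``$y$ is a proof of the negation of $x$ in $T'$.'' Their numerical instances are decided correctly by $T$. Take $\pi$ such that
\[
\pa\vdash\pi\leftrightarrow\forall y\,\big(\mathrm{Prf}(y,\code{\pi})\to\exists z\le y\;\mathrm{Ref}(z,\code{\pi})\big).
\]
If $n$ codes a proof of $\pi$ in $T'$, then, as $T'$ is consistent, $T$ proves $\mathrm{Prf}(n,\code{\pi})$ and $\neg\mathrm{Ref}(k,\code{\pi})$ for all $k\le n$. So $T\vdash\neg\pi$, a contradiction. If $n$ codes a proof of $\neg\pi$ in $T'$, then $T$ proves $\mathrm{Ref}(n,\code{\pi})$ and $\neg\mathrm{Prf}(k,\code{\pi})$ for all $k<n$. So $T\vdash\pi$, again a contradiction.

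Splitting repeatedly, we obtain a full binary tree of consistent finite extensions of $T$. Its branches extend to pairwise distinct complete consistent theories.
\end{proof}

\begin{theorem}\label{thm:continuum}
$\iqc$ has exactly $2^{\aleph_0}$ maximal modal companions.
\end{theorem}

\begin{proof}
For each complete consistent $U\supseteq T$, use Lemma~\ref{lem:completion} to choose a maximal modal companion containing $\M_U$. If $U\ne U'$, then there is $\sigma\in U$ with $\neg\sigma\in U'$. By Proposition~\ref{prop:key}(2), no modal companion contains both $\M_U$ and $\M_{U'}$. So the chosen logics are pairwise distinct, and there are $2^{\aleph_0}$ of them by Lemma~\ref{lem:rosser}. There cannot be more since the language is countable.
\end{proof}

\subsection{Recognizing modal companions}

A propositional formula axiomatizes a modal companion of $\ipc$ over $\sfour$ iff it belongs to $\grz$, and this is decidable. In the predicate case the upper bound read off from the definition is exact.

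\begin{theorem}\label{thm:pi2}
The set $\mathcal C$ is $\Pi^0_2$-complete.
\end{theorem}

\begin{proof}
Since every recursively enumerable set is Diophantine \cite{Mat93}, truth is $\Pi^0_2$-complete for sentences of the form
\[
\sigma=\forall x\,\exists\bar y\;g(x,\bar y)=h(x,\bar y),
\]
where $g$ and $h$ are terms. It suffices to show that such a $\sigma$ is true iff $A_\sigma\in\mathcal C$. One implication is Proposition~\ref{prop:key}(1).

Suppose that $\sigma$ is false. Choose a numeral $n$ such that $\exists\bar y\;g(n,\bar y)=h(n,\bar y)$ is false, and let $\beta$ be the relational form of this sentence. In an arbitrary model, let $w\vDash\Box A_\sigma$, $w\Vdash\gamma$, and $w\nVdash q$. Then $w\vDash\sigma^N$. By Lemma~\ref{lem:standard}(1), which holds on all frames, an element representing $n$ satisfies $N$ at $w$. Instantiate the universal quantifier of $\sigma^N$ by this element. The remaining relativized quantifiers are existential, so $\beta$ is true in $\mathfrak A_w$. Since $\beta$ is built from atomic formulas by $\wedge$ and $\exists$, it follows that $w\Vdash\beta$. By Lemma~\ref{lem:derive}, $\gamma\to q\vee\beta$ belongs to $\rho(\qsfour+A_\sigma)$. It does not belong to $\iqc$ by Lemma~\ref{lem:tree}. Thus, $A_\sigma\notin\mathcal C$.
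\end{proof}

\section{Connection with the monadic case}

The sentences $\mu$ and $\gamma_{\mathfrak F}\to\varepsilon_r$ of Section~\ref{sec:grz} use only unary letters and two variables. One variable would not suffice. Indeed, $\mipc$ is the one-variable fragment of $\iqc$ \cite{Bul66}, $\mgrz$ is the one-variable fragment of $\qgrz$ \cite{BK24}, and $\mgrz$ is a modal companion of $\mipc$ \cite{Esa88}. So $\rho\qgrz$ and $\iqc$ contain the same one-variable formulas. In $\gamma_{\mathfrak F}$ the second variable occurs only in (F1), which says that moments of different colors are never present together.

This also explains why Theorem~\ref{thm:greatest} is not obtained by lifting its monadic counterpart. The proof in \cite{BC25} exhibits two modal companions of $\mipc$ whose join is not a modal companion, and one of the two is $\mgrz$. By Theorem~\ref{thm:rigid}, neither $\qgrz$ nor any other proper extension of $\qsfour$ by propositional axioms can take its place.

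We leave three questions open. The first is to find a natural axiomatization of $\rho\qgrz$. The second is whether some maximal modal companion of $\iqc$ is recursively axiomatizable. Those constructed in Theorem~\ref{thm:continuum} are not, since for a $\Pi_1$ sentence $\sigma$ they contain $A_\sigma$ iff $\sigma$ is true. The third is whether $\cd$ has a greatest modal companion. Theorem~\ref{thm:rigid} covers $\cd$, but Proposition~\ref{prop:lim} does not carry over: frames with constant domain that have limits validate the translation of $\forall x\neg\neg P(x)\to\neg\neg\forall xP(x)$, which is not a theorem of $\cd$.

\end{document}
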